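\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\K}{\mathcal K}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{oq}[thm]{Open Question}

\title{Strong Minimal Pairs and Kalimullin Tuples in the Enumeration Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which enumeration degrees are left sides of strong
minimal pairs. They are the nonzero degrees that bound no nontrivial
$\K$-tuple, the analog of a Kalimullin pair with any finite number of
sides. This class includes almost every degree, and we show that pairs
alone do not suffice to describe it. The main tool is a
Posner--Robinson theorem for countable sets of enumeration degrees. We
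also show that the right side of a strong minimal pair can be
quasi-minimal.
\end{abstract}

\maketitle

Enumeration reducibility, due to Friedberg and Rogers~\cite{FR},
compares sets by their positive information. An \emph{enumeration
operator} $\Psi$ is a c.e.\ collection of axioms $(F,k)$ with $F$
finite, and $\Psi^X$ consists of those $k$ that have an axiom with $F
\subseteq X$. We write $Y \leq_e X$ if $Y=\Psi^X$ for some $\Psi$.
Operators are monotone: if $X \subseteq Y$ then $\Psi^X \subseteq
\Psi^Y$. The c.e.\ sets make up the least enumeration degree $\mathbf
0$, and $\oplus$ induces the join. A degree is \emph{total} if it
contains a set of the form $X \oplus \overline X$, and a nonzero
degree is \emph{quasi-minimal} if it bounds no nonzero total degree.
Given an effective list $\Psi_0,\Psi_1,\ldots$ of the operators, let
$K_B=\{\langle e,k\rangle : k \in \Psi_e^B\}$. The \emph{jump} of $B$
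is $B'=K_B \oplus \overline{K_B}$, and $B <_e B'$.

\begin{defn}
Incomparable enumeration degrees $\mathbf a$ and $\mathbf b$ form a
\emph{strong minimal pair} with \emph{left side} $\mathbf a$ and
\emph{right side} $\mathbf b$ if $\mathbf a \leq \mathbf x \vee
\mathbf b$ whenever $\mathbf 0 < \mathbf x \leq \mathbf a$. They form
a \emph{super minimal pair} if they form a strong minimal pair in both
orders.
\end{defn}

In place of incomparability it is enough to check that $\mathbf a
\nleq \mathbf b$. The joining condition then makes $\mathbf 0$ the
only common lower bound, so $\mathbf b \leq \mathbf a$ would imply
that $\mathbf b = \mathbf 0$ and that $\mathbf a$ is minimal.
Gutteridge~\cite{Gut} showed that there are no minimal enumeration
degrees.

Such pairs are test cases for the two-quantifier theory of the
enumeration degrees, whose study was taken up by Lempp, Slaman, and
Soskova~\cite{LSS}. Jacobsen-Grocott~\cite{JG} proved that strong
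minimal pairs exist, and that either side can be $\Sigma^0_2$. The
known obstacle to being a left side comes from the case $n=2$ of the
following notion, which is the \emph{$\K$-pair} of
Kalimullin~\cite{Kal}.

\begin{defn}
Sets $X_1,\ldots,X_n$ form a \emph{$\K$-tuple} if there is a c.e.\ set
$W \subseteq \omega^n$, called a \emph{witness}, that contains $X_1
\times \cdots \times X_n$ and is disjoint from $\overline{X_1} \times
\cdots \times \overline{X_n}$. The tuple is \emph{nontrivial} if no
$X_i$ is c.e. A set $A$, or its degree, \emph{bounds} the tuple if
$X_i \leq_e A$ for all $i$.
\end{defn}

Our starting point is Hirschfeldt's construction~\cite{Hir} of a
minimal pair in the generic degrees. It ensures that whenever a number
is enumerated on both sides at once, the positive information used on
at least one side survives. By monotonicity the number can then be
accepted, with no need to know which side that is. In effect, that
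construction builds a $\K$-pair, and the argument works with any
number of sides.

\begin{lem}
\label{sides}
If $X_1,\ldots,X_n$ form a $\K$-tuple and $Y \leq_e X_i \oplus B$ for
all $i$, then $Y \leq_e B$.
\end{lem}

\begin{proof}
Let $W$ be a witness, and let $Y=\Gamma_i^{X_i \oplus B}$ for each
$i$. Using $B$, enumerate $y$ if there are finite sets $D_i$ such that
$D_1 \times \cdots \times D_n \subseteq W$ and $y \in \Gamma_i^{D_i
\oplus B}$ for all $i$. Every $y \in Y$ is enumerated, using subsets
of the $X_i$. Conversely, if $D_1 \times \cdots \times D_n \subseteq
W$ then $D_i \subseteq X_i$ for some $i$, so every number enumerated
is in $Y$.
\end{proof}

Kalimullin proved this lemma for pairs, together with its converse.

\begin{thm}[Kalimullin~\cite{Kal}]
\label{kalthm}
Sets $X_1$ and $X_2$ form a $\K$-pair if and only if, for every $B$,
each set enumeration reducible to both $X_1 \oplus B$ and $X_2 \oplus
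B$ is enumeration reducible to $B$.
\end{thm}

So a left side bounds no nontrivial $\K$-pair. Every nonzero total
degree bounds one (see~\cite{Kal}, which builds on
Jockusch~\cite{Joc}), and so does every nonzero $\Delta^0_2$ degree
(see Ganchev and Soskova~\cite{GS}). Thus left sides are quasi-minimal
and are not $\Delta^0_2$. As far as we know, the following questions,
which arise from the work in~\cite{JG}, have remained open. A super
minimal pair can exist only if the answer to the second is yes.

\begin{q}
\label{left}
Which degrees are left sides of strong minimal pairs? In particular,
is every nonzero degree that bounds no nontrivial $\K$-pair a left
side?
\end{q}

\begin{q}
\label{right}
Can the right side of a strong minimal pair be quasi-minimal?
\end{q}

We answer both. The argument of Lemma~\ref{sides} turns out to be the
only obstacle to being a left side (Corollary~\ref{main}), but it has
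to be allowed more than two sides (Theorem~\ref{triple}). The
criterion is easy to apply, and shows that typical degrees are left
sides (Corollary~\ref{classes}). Theorem~\ref{rightthm} answers
Question~\ref{right} positively. We do not settle whether super
minimal pairs exist, and return to that problem at the end.

We begin with an analog of the theorem of Posner and
Robinson~\cite{PR} that for any countably many noncomputable sets
$X_i$ there is a $G$ such that each $X_i \oplus G$ has the Turing
degree of the jump of $G$. For two sets, the equivalence of (1) and
(3) below is Theorem~\ref{kalthm}, and we make no claim of novelty for
a single set. The idea of letting the set we build consist of axioms
for the reductions comes from Kumabe--Slaman forcing (see~\cite{SS}).

\begin{thm}
\label{prthm}
The following are equivalent for sets $X_0,X_1,\ldots$.
\begin{enumerate}
\item There is no $n$ such that $X_0,\ldots,X_n$ form a $\K$-tuple.
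\item For every $Z$ there is a $B$ such that $Z \leq_e B'$ and $X_i
\oplus B \equiv_e B'$ for all $i$.
\item There are $B$ and $Y$ such that $Y \nleq_e B$ and $Y \leq_e X_i
\oplus B$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking $Y=B'$ shows that (2) implies (3), and Lemma~\ref{sides} shows
that (3) implies (1). Assume (1). We may suppose that $Z$ computes
every $X_i$. Any set computable from $K_B$ is enumeration reducible to
$B'$, so it is enough to build $B$ such that $Z \leq_T K_B$ and $B'
\leq_e X_i \oplus B$ for all $i$.

The elements of $B$ will be codes for objects of two kinds:
\emph{marks} $\langle n,j\rangle$, which are used to code $Z$, and
\emph{rules} $\langle c,k,E\rangle$, where $E$ is a finite set and the
number $c$ is called the \emph{label} of the rule. We will choose a
label $c_i$ for each $i$ and ensure that
\begin{equation}
\label{decode}
B'=\{k : \exists E \subseteq X_i\ \langle c_i,k,E\rangle \in B\}.
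\end{equation}

\medskip

The difficulty is to decide whether $k \in \Psi_e^B$ while we still
have infinitely many rules to add. Suppose we promise that all future
rules with label $c_i$ will include a certain number $x_i$ in their
third component. The objects still permitted form a computable set
$T$, and we ask whether $k \in \Psi_e^T$. If the answer is no and each
$x_i$ is in $X_i$, then the promise costs nothing, and by monotonicity
it keeps $k$ out of $\Psi_e^B$. If the answer is yes and no $x_i$ is
in $X_i$, then we can add the finitely many objects that put $k$ into
$\Psi_e^B$. Rules among them with labels $c_i$ may say false things,
but they will never apply. If neither situation arises for any choice
of the $x_i$, then the choices with answer yes form a witness to a
$\K$-tuple.

\medskip

We now give the construction. During stage $s$ we have a finite set
$F$ of objects already put into $B$, distinct labels $c_0,\ldots,c_s$,
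and finite sets $M_i \subseteq X_i$ for $i \leq s$. For finite sets
$N_0,\ldots,N_s$, let $T(N_0,\ldots,N_s)$ consist of
\begin{itemize}
\item the elements of $F$,
\item the rules $\langle c_i,k,E\rangle$ with $i \leq s$ and $E
\supseteq N_i$,
\item the rules whose labels are not among $c_0,\ldots,c_s$, and
\item the marks $\langle n,j\rangle$ with $n \geq s$.
\end{itemize}
We call $T(M_0,\ldots,M_s)$ the \emph{ceiling}. Initially
$F=\emptyset$. Stage $s=\langle e,k\rangle$ has three steps.

First, choose a new label $c_s$ that occurs in no rule in $F$, and let
$M_s=\emptyset$.

Second, consider the c.e.\ set
\[
W=\{(x_0,\ldots,x_s) : k \in \Psi_e^{T(M_0 \cup \{x_0\},\ldots,M_s
\cup \{x_s\})}\}.
\]
If some $(x_0,\ldots,x_s) \in X_0 \times \cdots \times X_s$ is not in
$W$, then add each $x_i$ to $M_i$ and declare $s$ to be \emph{out}.
Otherwise, by (1), there is an $(x_0,\ldots,x_s) \in W$ with $x_i
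\notin X_i$ for all $i \leq s$. Take a finite $G \subseteq T(M_0 \cup
\{x_0\},\ldots,M_s \cup \{x_s\})$ with $k \in \Psi_e^G$, add its
elements to $F$, leave the $M_i$ unchanged, and declare $s$ to be
\emph{in}.

Third, for all $i,t \leq s$, add $\langle c_i,2t,M_i\rangle$ to $F$ if
$t$ was declared in, and add $\langle c_i,2t+1,M_i\rangle$ if $t$ was
declared out. Also add a mark $\langle s,j\rangle$ such that $j \equiv
Z(s) \pmod 2$ and $j>j'$ for every mark $\langle s,j'\rangle$ already
in $F$.

\medskip

For the verification, note that the ceiling never grows, and that
whatever we add to $F$ belongs to the ceiling at that time. So $B$ is
contained in every ceiling. Hence if $s=\langle e,k\rangle$ is
declared out then $k \notin \Psi_e^B$. If it is declared in then $k
\in \Psi_e^B$. The declarations therefore describe $K_B$ correctly.

No rule with label $c_i$ enters $B$ before stage $i$. A rule $\langle
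c_i,k,E\rangle$ that enters at the second step of a stage $s \geq i$
has $x_i \in E \setminus X_i$. One that enters at a third step has $E
\subseteq X_i$ and $k \in B'$, and each $k \in B'$ eventually receives
such a rule. Thus \eqref{decode} holds, and $B' \leq_e X_i \oplus B$.

Finally, no mark $\langle s,j\rangle$ enters $B$ after stage $s$, so
$Z(s)$ is the parity of the largest $j$ with $\langle s,j\rangle \in
B$. The set of pairs $(s,j)$ such that $\langle s,j'\rangle \in B$ for
some $j'>j$ is enumeration reducible to $B$, and hence computable from
$K_B$. So $Z \leq_T K_B$.
\end{proof}

\begin{cor}
\label{main}
A nonzero enumeration degree $\mathbf a$ is the left side of a strong
minimal pair if and only if it bounds no nontrivial $\K$-tuple. In
that case there is a right side $\mathbf b$ with $\mathbf x \vee
\mathbf b=\mathbf b'$ for every nonzero $\mathbf x \leq \mathbf a$.
\end{cor}

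\begin{proof}
Necessity follows from Lemma~\ref{sides}. For sufficiency, let $A \in
\mathbf a$ and apply Theorem~\ref{prthm} to a list of the non-c.e.\
sets $X \leq_e A$. We obtain a $B$ with $X \oplus B \equiv_e B'
\equiv_e A \oplus B$ for all such $X$. Since $B' \nleq_e B$, we have
$A \nleq_e B$.
\end{proof}

The next theorem shows that tuples cannot be replaced by pairs in
Corollary~\ref{main}, so the answer to the second part of
Question~\ref{left} is no.

\begin{thm}
\label{triple}
There is a nontrivial $\K$-tuple $X_1,X_2,X_3$ such that $X_1 \oplus
X_2 \oplus X_3$ bounds no nontrivial $\K$-pair.
\end{thm}

\begin{proof}
The $X_i$ will be the left cuts of the coordinates of a typical point
of a self-similar subset of $\mathbb R^3$, after a translation. No
point of this set is strictly below another, which yields a
$\K$-tuple. On the other hand, its rational points are joined by
finite paths of weakly comparable points, and we will see that a
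nontrivial $\K$-pair cannot vary along such paths as much as it needs
to. The purpose of the translation is to make every enumeration
operator continuous at the rational points.

\medskip

Order $\mathbb R^3$ coordinatewise. Let $I=[0,1]^3$, and let
\begin{align*}
\varphi_0(u)&=\tfrac13(u_1,\ 2+u_2,\ u_3), &
\varphi_0(I)&=[0,\tfrac13]\times[\tfrac23,1]\times[0,\tfrac13],\\
\varphi_1(u)&=\tfrac13(u_3,\ u_2,\ 1+u_1), &
\varphi_1(I)&=[0,\tfrac13]\times[0,\tfrac13]\times[\tfrac13,\tfrac23],\\
\varphi_2(u)&=\tfrac13(2-u_3,\ 2-u_2,\ 1-u_1), &
\varphi_2(I)&=[\tfrac13,\tfrac23]\times[\tfrac13,\tfrac23]\times[0,\tfrac13].
\end{align*}
For $\sigma \in 3^{<\omega}$ let $\varphi_\sigma=\varphi_{\sigma(0)}
\circ \cdots \circ \varphi_{\sigma(|\sigma|-1)}$. Each
$\varphi_\sigma$ either preserves or reverses both the order and the
relation of being smaller in all three coordinates. For $\xi \in
3^\omega$, let $\pi(\xi)$ be the point common to the cubes
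$\varphi_\sigma(I)$ for the initial segments $\sigma$ of $\xi$. If $a
\neq b$ then there is a coordinate in which every point of
$\varphi_a(I)$ is at least as large as every point of $\varphi_b(I)$.
By considering the first place where $\xi$ and $\eta$ differ, we see
that $\pi(\xi)$ is never smaller than $\pi(\eta)$ in all three
coordinates.

Let $o=(0,1,0)$, the fixed point of $\varphi_0$. Let $Q_\sigma$ be the
set of points $\varphi_\tau(o)=\pi(\tau 0^\omega)$ with $\tau$
extending $\sigma$, and let $Q=Q_\emptyset$. Then
$Q_\sigma=\varphi_\sigma(Q)$ is a c.e.\ set of rational points, and is
dense in $\pi([\sigma])$.

Say that two points are \emph{linked in} a set if they are the ends of
a finite sequence in that set whose consecutive terms are comparable.
Let $P=\{u \in Q : u_1=0\}$. Then $P$ contains $o$, $\varphi_1(o)$,
and $\varphi_0(P)$. If $u,v \in P$ then $\varphi_1(u) \leq
\varphi_2(v)$, since both points have third coordinate $\frac13$. It
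follows by induction on $|\tau|$ that each $\varphi_\tau(o)$ is linked
in $Q$ to a point of $P$. Indeed, if $w$ is linked to $u \in P$ then
$\varphi_a(w)$ is linked to $\varphi_a(u)$, and
\[
\varphi_0(u) \in P, \qquad \varphi_1(u) \leq \varphi_2(o) \geq
\varphi_1(o), \qquad \varphi_2(u) \geq \varphi_1(o).
\]
Consequently every point of $\varphi_1(Q)$ is linked in $Q$ to
$\varphi_2(o)$. Applying $\varphi_\sigma$, we see that any two points
of $Q_{\sigma 1}$ are linked in $Q_\sigma$.

\medskip

Fix a noncomputable left-c.e.\ real $\lambda$. Let $L(r)=\{q \in
\mathbb Q : q<r\}$, and for $p \in \mathbb R^3$ let
\[
A_p=L(p_1+\lambda) \oplus L(p_2+\lambda) \oplus L(p_3+\lambda).
\]
If $p=\pi(\xi)$, then the three cuts form a $\K$-tuple with witness
\[
\{(q_1,q_2,q_3) : \exists u \in Q\ \forall i\ q_i<u_i+\lambda\}.
\]
This set contains the product of the cuts because $Q$ is dense in the
range of $\pi$. It misses the product of their complements because no
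$u \in Q$ exceeds $p$ in all coordinates. The points $o$ and
$\varphi_2(o)$ differ in every coordinate, so no coordinate of $\pi$
is constant on any $[\sigma]$. Hence for comeager many $\xi$ none of
the three cuts is c.e.

For an operator $\Gamma$, write $\Gamma_p$ for $\Gamma^{A_p}$. This
set is monotone in $p$, and is c.e.\ when $p$ is rational. For each
$x$, the set of $p$ with $x \in \Gamma_p$ is open. We claim that if
$v$ is rational and $x \notin \Gamma_v$, then $x \notin \Gamma_p$ for
all $p$ near $v$. The rationals $t$ such that $x \in \Gamma^{L(v_1+t)
\oplus L(v_2+t) \oplus L(v_3+t)}$ form a c.e.\ set, whose infimum is
at least $\lambda$ by monotonicity. Since $\lambda$ is not right-c.e.,
the infimum is greater than $\lambda$, and the claim follows. Thus
whether $x \in \Gamma_p$ is constant near each rational point. We
refer to this fact as \emph{continuity}.

Now fix operators $\Gamma$ and $\Delta$ and a c.e.\ set $V$. Call
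$\xi$ \emph{bad} if $\Gamma_{\pi(\xi)}$ and $\Delta_{\pi(\xi)}$ form a
nontrivial $\K$-pair with witness $V$. It is enough to show that the
Borel set of bad $\xi$ is meager. Suppose instead that it is comeager
in some $[\sigma]$. From now on, all points are in $Q_\sigma$ and all
strings extend $\sigma$.

By continuity, $V$ is a witness for $\Gamma_v$ and $\Delta_v$ at every
point $v$. So for all $u$ and $v$,
\begin{equation}
\label{anti}
\Gamma_v \subseteq \Gamma_u \quad \text{or} \quad \Delta_v \subseteq
\Delta_u.
\end{equation}
Furthermore, $\Gamma_v$ is not constant on any $Q_\tau$. Suppose that
it had constant value $Y$, which would be c.e. The open set $\{\xi \in
[\tau] : x \in \Gamma_{\pi(\xi)}\}$ would then be dense in $[\tau]$
for $x \in Y$ and empty for $x \notin Y$. So we would have
$\Gamma_{\pi(\xi)}=Y$ for some bad $\xi$, which is impossible. The
same holds for $\Delta$.

Write $u \prec v$ if $\Gamma_v \nsubseteq \Gamma_u$ and $\Delta_u
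\nsubseteq \Delta_v$. By \eqref{anti}, this relation is equivalent to
$\Gamma_u \subsetneq \Gamma_v$ and $\Delta_v \subsetneq \Delta_u$, so
it is a strict partial order. By continuity, it persists when $u$ and
$v$ are replaced by sufficiently close points.

Every $Q_\tau$ contains points $u \prec v$. To find them, choose $v,w
\in Q_\tau$ and $x \in \Gamma_v \setminus \Gamma_w$. By continuity
there is a $\rho$ extending $\tau$ such that $x \notin \Gamma_u$ for
all $u \in Q_\rho$. Choose $u,u' \in Q_\rho$ and $y \in \Delta_u
\setminus \Delta_{u'}$. Since $x \in \Gamma_v \setminus \Gamma_{u'}$,
we have $\Delta_v \subseteq \Delta_{u'}$ by \eqref{anti}, so $y \notin
\Delta_v$. Thus $u \prec v$. We can lengthen a $\prec$-chain by
replacing its top element with two related points close to that
element, so every $Q_\tau$ contains $\prec$-chains of every finite
length.

Next we show that
\begin{equation}
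\label{step}
\text{if $z \prec b \prec c$ and $z'$ is comparable with $z$, then $z'
\prec c$.}
\end{equation}
If $z' \geq z$ then $\Delta_{z'} \supseteq \Delta_z \supsetneq
\Delta_b \supsetneq \Delta_c$, so \eqref{anti} gives $\Gamma_{z'}
\subseteq \Gamma_b \subsetneq \Gamma_c$. If $z' \leq z$ then
$\Gamma_{z'} \subseteq \Gamma_z \subsetneq \Gamma_b \subsetneq
\Gamma_c$, so \eqref{anti} gives $\Delta_{z'} \supseteq \Delta_b
\supsetneq \Delta_c$. In both cases $z' \prec c$.

Finally, take $u \prec w \prec v$ in $Q_{\sigma 1}$, and let
$u=z_0,z_1,\ldots,z_m=v$ link $u$ to $v$ in $Q_\sigma$. Close to $w$
there is a chain with $u \prec w_0 \prec \cdots \prec w_m \prec v$. By
\eqref{step} and induction, $z_j \prec w_j$ for all $j \leq m$. Then
$v \prec w_m \prec v$, a contradiction.
\end{proof}

In several familiar classes, the criterion in Corollary~\ref{main}
takes a simple form. For a binary string $\sigma$, let $\sigma^-=\{a :
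\sigma(a)=1\}$ and $\sigma^+=\sigma^- \cup \{a : a \geq |\sigma|\}$.

\begin{cor}
\label{classes}
\mbox{}
\begin{enumerate}
\item A nonzero $\Sigma^0_2$ enumeration degree is a left side if and
only if it bounds no nonzero $\Delta^0_2$ degree.
\item The enumeration degree of every $2$-generic set is a left side.
\item The enumeration degree of almost every set is a left side.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have already noted that the condition is necessary. Suppose
that a $\Sigma^0_2$ set bounds a nontrivial $\K$-tuple. Take one of
least length, say $X_1,\ldots,X_n$ with witness $W$. Then $n \geq 2$
and each $X_i$ is $\Sigma^0_2$. Let $W_x=\{\bar x : (\bar x,x) \in
W\}$. If $x \in X_n$ then $W_x$ contains $X_1 \times \cdots \times
X_{n-1}$. If $x \notin X_n$ then it does not, since otherwise it would
be a witness for a shorter tuple. So $x \notin X_n$ if and only if
some $\bar x \in X_1 \times \cdots \times X_{n-1}$ lies outside $W_x$.
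This condition is $\Sigma^0_2$, so $X_n$ is a non-c.e.\ $\Delta^0_2$
set.

(2) Let $G$ be $2$-generic, and let $W$ be a witness for
$\Gamma_1^G,\ldots,\Gamma_n^G$. Let $S$ be the $\Sigma^0_2$ set of
strings $\tau$ such that $W$ fails to contain $\prod_i
\Gamma_i^{\tau^-}$ or meets $\prod_i \overline{\Gamma_i^{\tau^+}}$. No
initial segment of $G$ is in $S$, so some initial segment $\sigma$ of
$G$ has no extension in $S$.

Suppose that $\tau$ extends $\sigma$ and that there are $x_i \in
\Gamma_i^{\sigma^+} \setminus \Gamma_i^{\tau^+}$ for all $i$. If $\bar
x \in W$ then $\tau \in S$, and otherwise $\sigma 1^k \in S$ for large
$k$. So there is no such $\tau$. The sets $\Gamma_i^{\tau^+}$ shrink
as $\tau$ grows, so there is a single $i$ with
$\Gamma_i^{\tau^+}=\Gamma_i^{\sigma^+}$ for all initial segments
$\tau$ of $G$ extending $\sigma$. If $x \in \Gamma_i^{\sigma^+}$ then
each such $\tau$ has an extension $\rho$ with $x \in
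\Gamma_i^{\rho^-}$, so $x \in \Gamma_i^G$ by genericity. Hence
$\Gamma_i^G=\Gamma_i^{\sigma^+}$ is c.e., and the tuple is trivial.

(3) Suppose not. Then there are $\Gamma_1,\ldots,\Gamma_n$ and $W$
such that the class $\mathcal S$ of those $A$ for which the
$\Gamma_i^A$ form a nontrivial $\K$-tuple with witness $W$ has
positive measure. Let $\varepsilon=12^{-n}$. By the Lebesgue density
theorem there is a $\sigma$ with $\mu(\mathcal S)>1-\varepsilon$,
where $\mu$ is the uniform measure conditioned on $[\sigma]$.

Let $f_i(A)=\sum_{x \in \Gamma_i^A} 3^{-x}$, and note that this number
determines $\Gamma_i^A$. A set that is c.e.\ relative to each oracle
in a class of positive measure is c.e.~\cite{LMSS}, so $f_i$ takes no
single value with probability greater than $\varepsilon$. Hence there
is a real $r_i$ such that $\mathcal U_i=\{A : f_i(A)>r_i\}$ has
probability between $\frac13$ and $\frac23$.

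Each $\mathcal U_i$ is closed under supersets. Harris's
inequality~\cite{Har} states that under a product measure, two events
closed under supersets, or two closed under subsets, are nonnegatively
correlated. So $\bigcap_i \mathcal U_i$ and $\bigcap_i
\overline{\mathcal U_i}$ both have probability at least
$3^{-n}>\varepsilon$. Let $A$ and $C$ be members of $\mathcal S$ in
the first and second of these events, respectively. Choose finite sets
$D_i \subseteq \Gamma_i^A$ with $\sum_{x \in D_i} 3^{-x}>r_i$. Then
$D_1 \times \cdots \times D_n \subseteq W$, but $D_i \nsubseteq
\Gamma_i^C$ for all $i$, contradicting $C \in \mathcal S$.
\end{proof}

The proof of Theorem~\ref{prthm} does not try to keep $B$ weak. To
answer Question~\ref{right} we build both sides at once, which lets us
arrange that every finite subset of the ceiling can actually be added
to $B$.

\begin{thm}
\label{rightthm}
There is a strong minimal pair whose right side bounds no nontrivial
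$\K$-tuple. In particular, its right side is quasi-minimal, and is
also the left side of a strong minimal pair.
\end{thm}

\begin{proof}
We use rules as before. A \emph{condition} $p$ consists of a binary
string $\sigma$, a finite set $F$ of rules, and a finite list of
triples $(c_i,\Gamma_i,M_i)$, where the $c_i$ are distinct labels, the
$\Gamma_i$ are operators, and the $M_i$ are finite sets. We require
the following for each $i$.
\begin{enumerate}
\item[(a)] $M_i \subseteq \Gamma_i^{\sigma^-}$.
\item[(b)] If $\langle c_i,a,E\rangle \in F$, then $a \in \sigma^-$ or
$E \nsubseteq \Gamma_i^{\sigma^+}$.
\item[(c)] Every extension $\tau$ of $\sigma$ has an extension $\rho$
with $\Gamma_i^{\rho^+} \subsetneq \Gamma_i^{\tau^+}$.
\end{enumerate}
The ceiling $T(p)$ is the computable set consisting of $F$, the rules
$\langle c_i,a,E\rangle$ with $a \in \sigma^+$ and $E \supseteq M_i$,
and all rules with unlisted labels. We extend $p$ by extending
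$\sigma$, adding elements of $T(p)$ to $F$, enlarging the $M_i$, and
adding triples to the list, provided that the result is a condition.
If $q$ extends $p$ then $T(q) \subseteq T(p)$.

Extending $\sigma$ alone always gives a condition. Also, any finite $G
\subseteq T(p)$ can be added to $F$, as long as we replace $\sigma$ by
$\sigma 1^k$ for a large $k$, so that (b) holds.

We build a sequence of conditions, each extending the last, and let
$A$ and $B$ be the unions of their sets $\sigma^-$ and $F$. For each
condition $p$ in the sequence, $\sigma^- \subseteq A \subseteq
\sigma^+$ and $F \subseteq B \subseteq T(p)$. Along the way we carry
out the following countably many tasks. In each case $p$ is the
current condition.

\emph{Deciding outputs.} Given $\Psi$ and $k$, if $k \in \Psi^{T(p)}$
then extend so that $k \in \Psi^F$. Likewise, if $k \in
\Psi^{\sigma^+}$ then extend so that $k \in \Psi^{\sigma^-}$. These
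tasks ensure that $\Psi^B$ is the intersection of the sets
$\Psi^{T(p)}$ along the sequence, and that $\Psi^A$ is the
intersection of the sets $\Psi^{\sigma^+}$.

\emph{Joining.} Given $\Gamma$, suppose that $\sigma$ has an extension
$\tau$ such that $\Gamma^{\rho^+}=\Gamma^{\tau^+}$ for all $\rho$
extending $\tau$. Then replace $\sigma$ by $\tau$, which makes
$\Gamma^A=\Gamma^{\tau^+}$ c.e. Otherwise (c) holds for $\Gamma$, so
we can add $(c_i,\Gamma,\emptyset)$ to the list, where $c_i$ is a new
label not occurring in $F$. In this case, for each $a$ we later add
$\langle c_i,a,M_i\rangle$ to $F$ if $a$ is still in $\sigma^+$. By
(a) and (b),
\[
A=\{a : \exists E \subseteq \Gamma^A\ \langle c_i,a,E\rangle \in B\},
\]
so $A \leq_e \Gamma^A \oplus B$.

\emph{Making $A \neq \Psi^B$.} Let $a=|\sigma|$. By applying (c) to
the listed operators in turn, find a $\tau$ extending $\sigma 0$ and
numbers $x_i \in \Gamma_i^{\sigma^+} \setminus \Gamma_i^{\tau^+}$. Let
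$q$ be the extension of $p$ obtained by adding each $x_i$ to $M_i$ and
replacing $\sigma$ by $\sigma 1^k$, where $k \geq 1$ is large enough
for (a) to hold. If $a \notin \Psi^{T(q)}$ then pass to $q$, so that
$a \in A \setminus \Psi^B$. Otherwise take a finite $G \subseteq T(q)
\subseteq T(p)$ with $a \in \Psi^G$, and extend $p$ by adding $G$ to
$F$ and replacing $\sigma$ by $\tau$. Clause (b) holds because each
new rule $\langle c_i,a',E\rangle$ has $x_i \in E \setminus
\Gamma_i^{\tau^+}$. Now $a \in \Psi^B \setminus A$.

\emph{Avoiding $\K$-tuples.} Let operators $\Delta_1,\ldots,\Delta_m$
and a c.e.\ set $V \subseteq \omega^m$ be given. Suppose that for some
$j$ and some extension $q$ of $p$, we have$\Delta_j^{T(r)}=\Delta_j^{T(q)}$ for every $r$ extending $q$. Then
pass to $q$, which makes $\Delta_j^B=\Delta_j^{T(q)}$ c.e. Otherwise,
by extending $m$ times, we find an extension $q$ of $p$ and numbers
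$y_j \in \Delta_j^{T(p)} \setminus \Delta_j^{T(q)}$ for all $j$. If
$\bar y \in V$ then pass to $q$, so that no $y_j$ is in $\Delta_j^B$.
If $\bar y \notin V$ then extend $p$ by a finite subset of $T(p)$ that
puts every $y_j$ into $\Delta_j^B$. In all cases, the sets
$\Delta_j^B$ do not form a nontrivial $\K$-tuple with witness $V$.

Thus $A \nleq_e B$, every non-c.e.\ $X \leq_e A$ satisfies $A \leq_e X
\oplus B$, and $B$ bounds no nontrivial $\K$-tuple. The degrees of $A$
and $B$ form a strong minimal pair, so $B$ is not c.e. It is therefore
quasi-minimal, and its degree is a left side by Corollary~\ref{main}.
\end{proof}

Theorem~\ref{prthm} also applies to a finite family, by repeating its
last member, so Theorem~\ref{kalthm} holds for tuples of every length.
Thus, for each $n$, being a $\K$-tuple of length $n$ is a first-order
property of enumeration degrees. By Corollary~\ref{main}, bounding a
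nontrivial $\K$-tuple of some length is a first-order property too.
Theorem~\ref{triple} separates lengths $2$ and $3$, but we do not know
what happens beyond that.

\begin{oq}
For each $n \geq 3$, is there a set that bounds a nontrivial
$\K$-tuple of length $n+1$ but none of length $n$?
\end{oq}

Theorem~\ref{rightthm} shows that super minimal pairs cannot be ruled
out by proving that no degree is both a left side and a right side.
Their existence remains open.

\begin{oq}[see Jacobsen-Grocott~\cite{JG}]
Is there a super minimal pair in the enumeration degrees?
\end{oq}

We do not see how to make the proof of Theorem~\ref{rightthm}
symmetric. When we diagonalize by adding the set $G$ to $B$, we rely
on keeping each $x_i$ out of $\Gamma_i^A$. If $B$ also had to be
recovered with the help of $A$, then the elements of $G$ would need
rules of their own in $A$, and $\Gamma_i$ could respond to those rules
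by enumerating $x_i$. Such a response would make the rules in $G$
apply, and so force the diagonalization witness into $A$.

\begin{thebibliography}{99}

\bibitem{LMSS} K. de Leeuw, E. F. Moore, C. E. Shannon, and
N. Shapiro, Computability by probabilistic machines, in \emph{Automata
Studies}, Ann. of Math. Studies 34, Princeton University Press, 1956,
183--212.

\bibitem{FR} R. M. Friedberg and H. Rogers, Jr., Reducibility and
completeness for sets of integers, \emph{Z. Math. Logik Grundlagen
Math.} 5 (1959), 117--125.

\bibitem{GS} H. Ganchev and M. I. Soskova, Embedding distributive
lattices in the $\Sigma^0_2$ enumeration degrees, \emph{J. Logic
Comput.} 22 (2012), 779--792.

\bibitem{Gut} L. Gutteridge, \emph{Some Results on Enumeration
Reducibility}, Ph.D. thesis, Simon Fraser University, 1971.

\bibitem{Har} T. E. Harris, A lower bound for the critical probability
in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.}
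56 (1960), 13--20.

\bibitem{Hir} D. R. Hirschfeldt, A minimal pair in the generic
degrees, \emph{J. Symb. Log.} 85 (2020), 531--537; arXiv:1910.05825.

\bibitem{JG} J. Jacobsen-Grocott, Strong minimal pairs in the
enumeration degrees, \emph{Ann. Pure Appl. Logic} 175 (2024).

\bibitem{Joc} C. G. Jockusch, Jr., Semirecursive sets and positive
reducibility, \emph{Trans. Amer. Math. Soc.} 131 (1968), 420--436.

\bibitem{Kal} I. Sh. Kalimullin, Definability of the jump operator in
the enumeration degrees, \emph{J. Math. Log.} 3 (2003), 257--267.

\bibitem{LSS} S. Lempp, T. A. Slaman, and M. I. Soskova, Fragments of
the theory of the enumeration degrees, \emph{Adv. Math.} 383 (2021).

\bibitem{PR} D. B. Posner and R. W. Robinson, Degrees joining to
$\mathbf 0'$, \emph{J. Symbolic Logic} 46 (1981), 714--722.

\bibitem{SS} R. A. Shore and T. A. Slaman, Defining the Turing jump,
\emph{Math. Res. Lett.} 6 (1999), 711--722.

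\end{thebibliography}

\end{document}
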